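\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\fH{\mathfrak{H}}
\newcommand\sH{\mathsf{H}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ep{\varepsilon}
\newcommand\lre{\lambda_{\mathrm{re}}}
\newcommand\lad{\lambda_{\mathrm{ad}}}

\begin{document}
\title[Explosion versus global existence for SRDAEs]
{Explosion versus global existence for stochastic reaction-diffusion-advection equations with three nonlinearities of arbitrary polynomial growth}
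\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions on $\bR^d$ of stochastic reaction-diffusion-advection equations (SRDAEs) whose reaction, flux and noise coefficient are arbitrary superlinear powers. For space-time white noise and for rough Riesz noises, we decide whether solutions explode for all exponents off one critical surface, and for both signs of the reaction. A steep enough flux prevents the explosion caused by any power of the noise. It can also cause explosion in an equation that is globally solvable without it. We further find the exact noise exponent above which an accretive reaction is neutralized. Apart from its boundary line, this settles a regime left open by Salins and Zhang.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Goal and Settings}
Our aim is to determine when solutions of
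\begin{equation}\label{eq}
\partial_tu=\cL u+\zeta u^{1+\rho}-\vec b\cdot\nabla(u^{1+\mu})+u^{1+\lambda}\dot W
\quad\text{on }(0,\infty)\times\bR^d;\qquad u(0)=u_0
\end{equation}
explode in finite time. In this equation,
\begin{itemize}
\item $\cL=-(-\Delta)^{\alpha/2}$ with $\alpha\in(1,2]$; its semigroup is $P_t$ and its kernel is $p_t$;
\item $\rho,\mu,\lambda>0$, $\zeta\in\bR$ and $\vec b\in\bR^d$ are constants; the reaction is \emph{dissipative} if $\zeta<0$ and \emph{accretive} if $\zeta>0$;
\item $u_0\in C_0\cap L_1$ is deterministic and nonnegative, where $C_0$ is the space of continuous functions vanishing at infinity.
\end{itemize}

\begin{assumption}\label{noise}
The Gaussian noise $\dot W$ is white in time and has spatial correlation $\pi$. Either $\pi(\mathrm dx)=|x|^{-\beta}\mathrm dx$ with $0<\beta<\alpha\wedge d$, or $d=1$ and $\pi$ is the Dirac mass at $0$. In the second case (space-time white noise) we set $\beta=1$.
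\end{assumption}

Stochastic integrals are taken as in \cite{Da}. Thus $\int_0^t\int g\,W(\mathrm ds,\mathrm dx)$ has quadratic variation $\int_0^t\|g(s)\|_\fH^2\dd s$, where $\|g\|_\fH^2=\iint g(x)g(x+y)\dd x\,\pi(\mathrm dy)$. After a rotation, $\vec b=be_1$ with $b\ge0$.

\begin{defn}
The \emph{solution} of \eqref{eq} is the maximal mild solution with continuous paths in $C_0$ (see Lemma \ref{local}). It is defined on $[0,\tau_\infty)$, where
$$
\tau_H:=\inf\{t:\|u(t)\|_\infty\ge H\},\qquad \tau_\infty:=\lim_{H\to\infty}\tau_H .
$$
We call \eqref{eq} \emph{globally solvable} if $\tau_\infty=\infty$ a.s.\ for every $u_0$. We call it \emph{explosive} if $\bP(\tau_\infty\le T)>0$ for every $u_0\ne0$ and every $T>0$.
\end{defn}

\subsection{Background}
We group earlier work by the terms that are present. Unless stated otherwise, the exponents refer to $\alpha=2$ and space-time white noise on an interval.

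\emph{Case 1: Noise alone.}
C. Mueller \cite{Mu91} proved global existence for $\lambda<1/2$. C. Mueller and R. Sowers \cite{MS} proved explosion for large $\lambda$, and C. Mueller \cite{Mu00} extended this to all $\lambda>1/2$. M. Salins \cite{Sa23} showed that there is no explosion at $\lambda=1/2$. M. Salins and Y. Zhang \cite{SZ25} obtained the corresponding non-explosion result for colored noise on bounded domains in any dimension.

\emph{Case 2: Reaction and noise.}
For a dissipative reaction, M. Salins \cite{Sa22} proved global existence when $\lambda<\rho/4$. He also found that superlinear noise can prevent the explosion caused by an accretive reaction \cite{Sa24}; see also Y. Chen and T. Zhang \cite{CZ}. M. Salins and Y. Zhang \cite{SZ26} proved explosion for weaker noise. They point out that, for $\zeta>0$, the regime
\begin{equation}\label{gap}
0<\rho<2,\qquad \frac\rho4\le\lambda<\frac{\rho\wedge1}{2}
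\end{equation}
remains unsolved.

\emph{Case 3: Reaction, advection and noise.}
I. Gy\"ongy \cite{Gy} treated fluxes of quadratic growth with space-time white noise. I. Gy\"ongy and C. Rovira \cite{GR} treated polynomial fluxes with spatially regular noise. J.-H. Choi, B.-S. Han and D. Park \cite{CHP} asked whether one can solve equations in which all three nonlinearities are superlinear. They gave sufficient conditions for a dissipative reaction, with general nonlocal generators and variable coefficients. Their argument estimates the flux as a perturbation. Without superlinear dissipation it requires $\mu<(\alpha-1)/d$.

These works leave three questions.
\begin{enumerate}
\item \textbf{Growth of the flux}: \emph{Is any upper bound on $\mu$ needed?}
\item \textbf{Effect of the flux}: \emph{Can a conservative term move the explosion threshold?}
\item \textbf{Accretive reaction}: \emph{How much noise is needed to neutralize it?}
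\end{enumerate}

\subsection{Main results}
Define
\begin{equation}\label{exps}
\lre:=\frac{(\alpha-\beta)\rho}{2\alpha},\qquad
\lad:=\frac{(\alpha-\beta)\mu}{2(\alpha-1)},\qquad
\lambda_0:=\lre\vee\lad,\qquad
\lambda_*:=\frac{\alpha-\beta}{2d}.
\end{equation}
Here and below, we put $\rho=0$ if $\zeta=0$, and $\mu=0$ if $b=0$.

\begin{thm}\label{main}
Let Assumption \ref{noise} hold.
\begin{enumerate}[(i)]
\item Let $\lambda<\lambda_0$. If $\lambda<\lad$, assume also that $\beta\ge1$. Then \eqref{eq} is globally solvable if $\zeta\le0$, and explosive if $\zeta>0$.
\item Let $\lambda>\lambda_0$. Then, for either sign of $\zeta$, \eqref{eq} is globally solvable if $\lambda\le\lambda_*$, and explosive if $\lambda>\lambda_*$.
\item If $\beta<1$, $\zeta\le0$ and $\lambda<\beta\mu/2$, then \eqref{eq} is globally solvable.
\end{enumerate}
\end{thm}

For $\beta\ge1$, which includes space-time white noise, this decides every case with $\lambda\neq\lambda_0$.

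\begin{cor}\label{circle}
Consider \eqref{eq} on the circle $\bR/2\pi\mathbb Z$ with space-time white noise. If $\lambda_0<\lambda\le\lambda_*$, then it is globally solvable. In particular, for $\alpha=2$ and $b=0$, there is no explosion at any point of \eqref{gap} with $\lambda\ne\rho/4$.
\end{cor}

We compare these results with earlier ones for $d=1$, $\alpha=2$ and space-time white noise. Then $\lre=\rho/4$, $\lad=\mu/2$ and $\lambda_*=1/2$.

\emph{1. Comparison with \cite{Mu00,CHP}: advection prevents explosion.}
For $\zeta=0$, the main theorem of \cite{CHP} needs $\mu<1$ and $\lambda<1/2$. Theorem \ref{main} allows every $\mu$, and it shows that the threshold for $\lambda$ is $(1\vee\mu)/2$. For example,
$$
\partial_tu=\partial_x^2u+u^2\dot W\ \text{ is explosive},\qquad
\partial_tu=\partial_x^2u-\partial_x(u^4)+u^2\dot W\ \text{ is globally solvable}.
$$
We know of no earlier result in which the flux enlarges the admissible growth of the noise.

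\emph{2. Comparison with \cite{Sa24,SZ26}: noise prevents explosion.}
Let $\zeta>0$ and $b=0$. The condition $\lambda>\rho/2$ at the upper edge of \eqref{gap} is the one suggested by the ordinary stochastic differential equation. The correct condition is $\lambda>\rho/4$, together with $\lambda\le1/2$.

\emph{3. Advection causes explosion.}
The equation $\partial_tu=\partial_x^2u+u^2+u^{3/2}\dot W$ is globally solvable on $\bR$. It becomes explosive when $-\partial_x(u^3)$ is added.

\begin{rem}
We do not decide the case $\lambda=\lambda_0$. For $\beta<1$ and $\lambda<\lad$ we prove only the sufficient condition $(iii)$. Unlike \cite{CHP}, we restrict ourselves to stable generators and constant coefficients.
\end{rem}

\subsection{Strategy and Organization}
Put
$$
\nu:=\frac{\alpha-\beta}{2\alpha},\qquad \kappa:=\frac\lambda\nu,\qquad M_t:=\|u(t)\|_1 .
$$
The function $H^{-1}u(ht,h^{1/\alpha}x)$ solves \eqref{eq} with the reaction, flux and noise multiplied by
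\begin{equation}\label{scale}
H^\rho h,\qquad H^\mu h^{1-1/\alpha},\qquad H^\lambda h^{\nu}
\end{equation}
respectively. At height $H$, these terms therefore act on the time scales $H^{-\rho}$, $H^{-\alpha\mu/(\alpha-1)}$ and $H^{-\kappa}$. The noise is the fastest exactly when $\lambda>\lambda_0$, that is, when
\begin{equation}\label{fast}
\rho<\kappa,\qquad \mu<\kappa(1-1/\alpha).
\end{equation}
The proof rests on two estimates, collected in Theorem \ref{key}.

When the flux is faster than the noise, we subtract a stochastic convolution that contains the artificial dissipation $H^\mu|\partial_1|$. Since $|\partial_1|$ is $\partial_1$ composed with a Hilbert transform, this turns the noise into a small bounded perturbation of the flux. A one-sided estimate of Oleinik type \cite{Ol} survives the perturbation, and it bounds the height in terms of the mass. The resulting bound is a stochastic counterpart of the decay estimate in \cite{EVZ}. Writing a planar noise as a divergence with a logarithmic loss is familiar from the matching problem; see \cite{AST}.

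When the noise is the fastest, mass can stay above height $H$ only for a time of about $H^{-\kappa}$. This gives $u\in L_{1+q}$ in space and time for all $q<\kappa$, which is enough to control the reaction. The underlying observation, that local averages of $u$ behave like strict local martingales, goes back to \cite{MS}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} treats stochastic convolutions, local solutions and local averages.
\item Section \ref{proof} derives Theorem \ref{main} from Theorem \ref{key}, and then proves the latter.
\end{itemize}
The letters $N$ and $c$ denote large and small positive constants that may change from line to line.

\section{Preliminaries}\label{prelim}
The kernel $p_1$ is positive and radially decreasing, and
\begin{equation}\label{kernel}
\|p_t\|_\infty=Nt^{-d/\alpha},\qquad \|\nabla p_t\|_1=Nt^{-1/\alpha},\qquad \|p_t\|_\fH^2=Nt^{2\nu-1}.
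\end{equation}
Let $\sH$ be the Hilbert transform in $x_1$, so that $\partial_1\sH=|\partial_1|$.

\subsection{Stochastic convolutions}
The second bound in \eqref{conv} below is the device of \cite{Sa23,SZ25}.

\begin{lem}\label{convlem}
Let $g$ be predictable, and let $p$ be sufficiently large.
\begin{enumerate}[(i)]
\item Let $v(t)=\int_0^tP_{t-s}g\dd W$ and $h>0$. Let $Q$ run over a grid of cubes of side $h^{1/\alpha}$. Then
\begin{equation}\label{conv}
\bE\sum_Q\sup_{[0,h]\times Q}|v|^p\le
\begin{cases}
Nh^{\nu p-1-d/\alpha}\,\bE\int_0^h\|g\|_p^p\dd t,\\[1mm]
Nh^{\nu(p-2)-2d/\alpha}\,\bE\int_0^h\|g\|_\infty^{p-2}\|g\|_\fH^2\dd t&\text{if }g\ge0.
\end{cases}
\end{equation}
\item Let $h>0$ and $0<\vartheta<\nu$. Let $\cA=h^{-1}$ or $\cA=h^{-1+1/\alpha}|\partial_1|$. In the second case assume also that $2\vartheta<(1-1/\alpha)(\beta\wedge1)$. If $\mathrm dv=(\cL-\cA)v\dd t+g\dd W$ and $v(0)=0$, then
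\begin{equation}\label{eddy}
\bE\sup_{t\le T}\big(\|v(t)\|_\infty+\|\sH v(t)\|_\infty\big)^p\le Nh^{\vartheta p}\,\bE\int_0^T\|g\|_p^p\dd t .
\end{equation}
\end{enumerate}
The constants and the admissible $p$ do not depend on $h$. If $\bE\int\|g\|_p^p\dd t<\infty$, then $v$ has continuous paths in $C_0\cap L_p$.
\end{lem}

\begin{proof}
Let $q_t=p_t$ in $(i)$, and let $q_t$ be the heat kernel of $\cL-\cA$ in $(ii)$. In each case $q_t$ is the convolution of $p_t$ with a subprobability measure. For small $\eta>0$, the factorization formula \cite{DKZ} reads
$$
v(t)=N\int_0^t(t-s)^{\eta-1}q_{t-s}*Y(s)\dd s,\qquad
Y(t)=\int_0^t(t-s)^{-\eta}q_{t-s}*(g\dd W).
$$
For $\eta p>1+d/\alpha$, the first formula maps $Y\in L_p((0,T)\times\bR^d)$ to $v\in C([0,T];C_0\cap L_p)$. By H\"older's and Jensen's inequalities,
\begin{equation}\label{fact}
|v(t)|^p\le N_T\int_0^t(t-s)^{d/\alpha}q_{t-s}*|Y(s)|^p\dd s .
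\end{equation}
Put $G_{r,s}(x)=\|q_r(x-\cdot)g(s)\|_\fH^2$. The Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{Y}
\bE\|Y(t)\|_p^p\le N\bE\Big(\int_0^t(t-s)^{-2\eta}\|G_{t-s,s}\|_{p/2}\dd s\Big)^{p/2}.
\end{equation}
Since $q_r$ and $\pi$ are nonnegative, $\|G_{r,s}\|_{p/2}\le\|q_r\|_\fH^2\|g(s)\|_p^2$. Young's inequality in time then yields
\begin{equation}\label{Y2}
\bE\int_0^T\|Y\|_p^p\dd t\le N\Big(\int_0^Tr^{-2\eta}\|q_r\|_\fH^2\dd r\Big)^{p/2}\bE\int_0^T\|g\|_p^p\dd t .
\end{equation}

$(i)$ By scaling we take $h=1$. We have $r^{d/\alpha}p_r\le p_1$ for $r\le1$, and $\sum_Q\sup_Qp_1(\cdot-y)\le N$. So \eqref{fact} bounds the left side of \eqref{conv} by $N\bE\int_0^1\|Y\|_p^p\dd t$. The first bound follows from \eqref{Y2} with $\eta<\nu$. For the second, interpolate between
$$
\|G_{r,s}\|_\infty\le Nr^{2\nu-1}\|g(s)\|_\infty^2
\quad\text{and}\quad
\|G_{r,s}\|_1\le Nr^{-d/\alpha}\|g(s)\|_\fH^2 .
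$$
The resulting power of $r$ in \eqref{Y} is integrable for large $p$, and Young's inequality applies again.

$(ii)$ We claim that $\|q_r\|_\fH^2\le Nr^{2\nu-1}(h/r)^{2\vartheta}$. This is clear when $\cA=h^{-1}$. In the other case define $a$ by $a(1-1/\alpha)=2\vartheta$, so that $a<\beta\wedge1$. Since $\ee^{-y}\le y^{-a}$,
$$
\|q_r\|_\fH^2=N\int|\hat q_r(\xi)|^2|\xi|^{\beta-d}\dd\xi
\le N(rh^{-1+1/\alpha})^{-a}\int \ee^{-2r|\xi|^\alpha}|\xi_1|^{-a}|\xi|^{\beta-d}\dd\xi .
$$
The last integral is finite and equals $Nr^{-(\beta-a)/\alpha}$, which proves the claim. Now use \eqref{fact} and \eqref{Y2} with $\eta<\nu-\vartheta$. The same argument applies to $\sH v$ with $\sH Y$ in place of $Y$, because $\sH$ is bounded on $L_p$.
\end{proof}

\subsection{Local solutions and comparison}
We need the slightly more general equation
\begin{equation}\label{gen}
\mathrm du=\big(\cL u+F(t,x,u)-\partial_1B(u)\big)\dd t+\sigma(u)\dd W .
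\end{equation}
The coefficients are continuous and vanish at $u=0$. They are locally Lipschitz in $u$, uniformly in $x$ and locally uniformly in $t$. The following facts are standard.

\begin{lem}\label{local}
Let $0\le u_0\in C_0\cap L_1$.
\begin{enumerate}[(i)]
\item Equation \eqref{gen} has a unique maximal mild solution with continuous paths in $C_0\cap L_p$ for large $p$. It is nonnegative.
\item If $u_0\le\tilde u_0$ and $F\le\tilde F$, then the corresponding solutions satisfy $\tilde\tau_\infty\le\tau_\infty$ and $u\le\tilde u$ on $[0,\tilde\tau_\infty)$.
\item For $t<\tau_\infty$ we have $M_t=M_0+\int_0^t\int F\dd x\dd s+\cN_t$, where $\mathrm d\langle\cN\rangle_t=\|\sigma(u)\|_\fH^2\dd t$. Each $\cN_{\cdot\wedge\tau_n}$ is a continuous square integrable martingale.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $u$ by $0\vee u\wedge n$ in the coefficients, we may assume that they are globally Lipschitz. By \eqref{kernel} and the proof of Lemma \ref{convlem}, Picard iteration converges in $L_p(\Omega;C([0,T];C_0\cap L_p))$. It also gives $\sup_{t\le T}\bE\|u(t)\|_2^2<\infty$.

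The difference $z=\tilde u-u$ solves
$$
\mathrm dz=(\cL z-\partial_1(a_1z)+a_2z+f)\dd t+a_3z\dd W,\qquad f\ge0,\quad z(0)\ge0,
$$
with bounded predictable $a_i$. Mollify $a_1$ and $W$ in space, and let $z^\ep$ solve the resulting linear equation. It\^o's formula for the negative part (as in \cite{Kr} and \cite[Section 3.2]{CHP}) gives
$$
\bE\|z^\ep_-(t)\|_2^2\le N_\ep\int_0^t\bE\|z_-^\ep\|_2^2\dd s,
$$
so $z^\ep\ge0$. The mild form, dominated convergence and Gr\"onwall's lemma with the integrable kernels $t^{-1/\alpha}$ and $t^{2\nu-1}$ show that $z^\ep(t)\to z(t)$ in $L_2(\Omega\times\bR^d)$. This proves $(ii)$. Comparison with the zero solution gives $u\ge0$.

For $(iii)$, test the equation with $\psi_R=(1+|x/R|^2)^{-(d+\alpha)/2}$, $R\ge1$. We have $|\cL\psi_R|+|\nabla\psi_R|\le N\psi_R/R$ and $\|u\psi_R\|_\fH\le N((u,\psi_R)+\|u\|_\infty)$. Gr\"onwall's lemma bounds $\bE\sup_{t\le T}(u(t),\psi_R)^2$ uniformly in $R$. Now let $R\to\infty$.
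\end{proof}

We also record a stability estimate. Write $F=G+F_1$. Let $\Lambda$ and $\Lambda_\sigma$ be the Lipschitz constants of $G$ and $\sigma$ on $[0,n]$. Let $\bar u$ be deterministic, with $0\le\bar u\le n-1$, $\bar u(0)=u_0$ and $\partial_t\bar u=\cL\bar u+G(\bar u)+f$. By \eqref{kernel} and Gr\"onwall's lemma, for $t\le T\wedge\tau_n$,
\begin{equation}\label{stab}
\|u(t)-\bar u(t)\|_\infty\le \ee^{\Lambda T}\Big(T\|f\|_\infty+T\sup_{u\le n}|F_1|+NT^{1-1/\alpha}\sup_{u\le n}|B|+V\Big).
\end{equation}
Here $V$ is the supremum of the stopped stochastic convolution, and \eqref{conv} gives
$$
\bE V^p\le NT^{\nu p-d/\alpha}\Lambda_\sigma^p\,n^{p-1}\sup_{t\le T}\bE M_{t\wedge\tau_n}.
$$
If the right side of \eqref{stab} is less than $1$, then $\tau_n>T$.

A \emph{cutoff} is a compactly supported $[0,1]$-valued function whose positive powers are all smooth.

\begin{lem}\label{reach}
Suppose that for every $T>0$ there is a nonnegative $\psi\in C_c$ from which the solution of \eqref{eq} explodes before time $T$ with positive probability. Then \eqref{eq} is explosive.
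\end{lem}

\begin{proof}
Fix $u_0\ne0$, $T$ and $\psi$. Take cutoffs $\chi_1,\chi_2$ with $\chi_1=1$ on the support of $\psi$ and $\chi_2=1$ on the support of $\chi_1$.

Let $u^\ep$ be the solution starting from $\ep u_0$. By \eqref{scale} with $H=\ep$ and $h=1$, and by \eqref{stab} with $G=0$, we have $u^\ep/\ep\to P_tu_0$ uniformly on $[0,T]\times\bR^d$, in probability. Since $P_Tu_0>0$, there are $\ep,c\in(0,1)$ such that $u^\ep(T)\ge c\chi_1$ with positive probability.

Next start from $c\chi_1$. Let $\Phi_t$ be the flow of $\dot z=z^{1+\lambda}$, and choose $t_1$ with $\Phi_{t_1}(c)=\|\psi\|_\infty+1$. The function $\chi_2$ lies in the Cameron--Martin space of the spatial noise, since $\int|\hat\chi_2|^2|\xi|^{d-\beta}\dd\xi<\infty$. By Girsanov's theorem, for each $j$ there is an equivalent measure under which the equation has the additional drift $G=j\chi_2u^{1+\lambda}$.

Apply \eqref{stab} on $[0,t_1/j]$ with $\bar u(t)=\Phi_{jt}(c\chi_1)$ and $f=-\cL\bar u$. The factor $\ee^{\Lambda t_1/j}$ and the expected mass stay bounded as $j\to\infty$, so the right side tends to $0$ in probability. Hence, for large $j$, we have $u(t_1/j)\ge\psi$ with positive probability.

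Concatenate these two steps and the explosion from $\psi$, using Lemma \ref{local}-$(ii)$ and the independence of the noise increments. This gives $\bP(\tau_\infty\le3T)>0$.
\end{proof}

\subsection{Local averages}
Let $k=c(1-|x|^2)_+^3$, normalized by $\int k=1$, and let $k_\ell=\ell^{-d}k(\cdot/\ell)$. Then
\begin{equation}\label{k}
\cL k\ge-N_0k,\qquad p_1\le N_1\,p_1*k .
\end{equation}
The first inequality holds because $\cL k$ is bounded, and is nonnegative on a neighborhood of $\{|x|\ge1\}$. The second holds because $p_1$ is positive and radially decreasing.

For $K>0$ let $\Theta=\Theta_K$ vanish on $[0,1]$, and let
$$
\Theta'(z)=\exp\Big(-\frac{K}{2\lambda}(z-1)^{-2\lambda}\Big),\qquad z>1.
$$
This function is smooth and convex, and
\begin{equation}\label{Theta}
0\le\Theta'\le1,\qquad \Theta(z)\le z\Theta'(z),\qquad \lim_{z\to\infty}\frac{\Theta(z)}z=1,\qquad z^{1+2\lambda}\Theta''(z)\ge K\Theta'(z).
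\end{equation}

\begin{lem}\label{avg}
Let $u$ solve \eqref{eq}. Let $H,h,r>0$, $\ell=h^{1/\alpha}$ and $Z=k_\ell*u$. There is $K$, depending on $H,h,r$ only through $r$ and $H^\lambda h^\nu$, with the following property. For each $x$, the drift of the semimartingale $H\Theta(Z(t,x)/H)$ is at least
$$
\Theta'(Z/H)\Big(\frac{rZ}h-\zeta_-\,k_\ell*u^{1+\rho}-b\,|\partial_1k_\ell|*u^{1+\mu}\Big).
$$
\end{lem}

\begin{proof}
If $g\ge0$ is supported in a ball of radius $\ell$, then $\|g\|_\fH^2\ge c\ell^{-\beta}\|g\|_1^2$. Jensen's inequality therefore gives $\mathrm d\langle Z\rangle\ge c\ell^{-\beta}Z^{2+2\lambda}\dd t$. By \eqref{Theta}, the It\^o correction is at least $cK(H^\lambda h^\nu)^2\Theta'(Z/H)Z/h$. By \eqref{k}, $\cL Z\ge-N_0Z/h$. Choose $K$ so that $cK(H^\lambda h^\nu)^2=N_0+r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first state the two estimates for local solutions. They are proved in Sections \ref{secadv} and \ref{secocc}.

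\begin{thm}\label{key}
Let $T>0$.
\begin{enumerate}[(i)]
\item (Height is controlled by mass) Suppose that $0<\ep<\mu/(3d)$ and
\begin{equation}\label{slow}
\lambda<\lad\wedge\frac{(\beta\wedge1)\mu}2 .
\end{equation}
There is $H_0$ such that the following holds for $H\ge H_0$. Let $u$ solve \eqref{gen} with $B=bu^{1+\mu}$, $\sigma=u^{1+\lambda}$, and any $F$ and $u_0$. Let $\theta\le T$ be a stopping time such that
$$
|F(t,x,u(t,x))|\le H^{1+\ep}\quad\text{and}\quad M_t\le H^{1+\mu-3d\ep}\qquad\text{for }t\le\theta\wedge\tau_H .
$$
Then $\bP(H^{-2\ep}\le\tau_H\le\theta)\le H^{-1}$. If also $\|u_0\|_{C^2}\le H^{1/2}$, then $\bP(\tau_H\le\theta)\le H^{-1}$.
\item (Space-time integrability) Suppose that $\lambda>\lambda_0$ and $0\le q<\kappa$. Then the solution of \eqref{eq} satisfies
$$
\bE\int_0^{T\wedge\tau_\infty}\!\!\int u^{1+q}\dd x\dd t\le N .
$$
The constant depends on $\zeta$ and $b$ only through an upper bound for $|\zeta|+b$.
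\end{enumerate}
\end{thm}

If $\beta\ge1$, then $\lad\le\mu/2$, and \eqref{slow} just says that $\lambda<\lad$.

\begin{proof}[Proof of Theorem \ref{main}]
Cases 1--4 give $(i)$, Case 1 gives $(iii)$, and Cases 5--6 give $(ii)$.

\textbf{Case 1.} \emph{If $\zeta\le0$ and \eqref{slow} holds, there is no explosion.}

By comparison we may take $\zeta=0$. Then $M$ is a nonnegative local martingale, so it reaches $H$ with probability at most $M_0/H$. Apply Theorem \ref{key}-$(i)$ with $\theta=T\wedge\inf\{t:M_t\ge H\}$ to get
$$
\bP(\tau_H\le T)\le\frac{1+M_0}H+\bP(\tau_H<H^{-2\ep}).
$$
The right side tends to $0$, because $\tau_H$ increases with $H$ and is positive for $H>\|u_0\|_\infty$.

\textbf{Case 2.} \emph{If $\zeta>0$, $\beta\ge1$ and $\lambda<\lad$, the equation is explosive.}

Here $2\lambda<\mu$. Fix $\ep>0$ with $(4d+2)\ep<1\wedge(\mu-2\lambda)$, and put $\rho'=\rho\wedge\frac12$. Given a large $H(0)$, define deterministic functions $H,m,L,r$ of $t$ by
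$$
m=H^{1+\mu-4d\ep},\qquad L=mH^{-2\ep},\qquad r=\zeta H^{\ep\rho'},\qquad m'=rm .
$$
They tend to infinity at the time $T_*=NH(0)^{-\ep\rho'}\le1$. Note that $L\ge H^\mu$ and $m\ge H^{1+2\lambda+\ep}$.

Write $x=(x_1,x')$ and put $\psi_t(x)=k(x_1/L(t),x')$. Let $u$ solve the equation on $[0,T_*)$ with
$$
u_0=H(0)^{2\ep}\psi_0,\qquad F(t,z)=r(t)\big(z-H(t)^\ep\big)_+\le\zeta z^{1+\rho}.
$$
By Lemmas \ref{local}-$(ii)$ and \ref{reach}, it suffices to show that, for all large $H(0)$, this solution is unbounded on $[0,T_*)$ with positive probability.

Let $\theta$ be the first time at which $M_t\ge4m(t)$ or $\|u(t)\|_\infty\ge2H(t)$, with $\theta=T_*$ if there is none. The ratio $M/m$ is a nonnegative local supermartingale starting at $1$. So the first alternative has probability at most $1/4$. For the second, let $H_j=2^jH(0)=H(t_j)$. The second alternative implies $\tau_{H_j}\le\theta\wedge t_j$ for some $j\ge1$. Theorem \ref{key}-$(i)$ applies to the level $H_j$ and the stopping time $\theta\wedge t_j$. Hence
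$$
\bP(\theta<T_*)\le\frac14+\sum_{j\ge1}H_j^{-1}.
$$

Let $Z_t=(u(t),\psi_t)/m(t)$, so that $Z_0=\|k\|_2^2$. We have $\partial_t\psi_t\ge0$, $|\cL\psi_t|\le N$, $|\partial_1\psi_t|\le N/L$ and $\|\psi_t\|_1=L$. For $t<\theta$, the drift of $Z$ is therefore at least
$$
-N-\frac{rH^\ep L}m-\frac{NH^\mu}L\ge-N .
$$
Since $\beta\ge1$, we have $\|\pi*\psi_t\|_\infty\le N\log H$. So the rate of $\langle Z\rangle$ is
$$
m^{-2}\|u^{1+\lambda}\psi_t\|_\fH^2\le Nm^{-2}H^{1+2\lambda}M_t\log H\le N .
$$
As $H(0)\to\infty$ we have $T_*\to0$, so $Z\ge Z_0/2$ on $[0,\theta)$ with probability tending to $1$. Thus, with probability at least $1/2$, we have $\theta=T_*$ and
$$
\|u(t)\|_\infty\ge \frac{Z_tm(t)}{L(t)}\ge cH(t)^{2\ep}\to\infty\qquad\text{as }t\uparrow T_* .
$$

\textbf{Case 3.} \emph{If $\zeta<0$ and $\lad\le\lambda<\lre$, there is no explosion.}

Here $\mu<\rho(1-1/\alpha)$ and $\lambda<\nu\rho$. Put $h^{-1}=|\zeta|(H/4)^\rho$, so that $\zeta z^{1+\rho}\le-(z-H/4)/h$ for all $z\ge0$. Write the mild form with the semigroup of $\cL-h^{-1}$. For $t\le\tau_H$ it gives
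$$
u(t)\le\|u_0\|_\infty+\frac H4+Nh^{1-1/\alpha}H^{1+\mu}+v(t),
$$
where $v$ is as in Lemma \ref{convlem}-$(ii)$ with $g=u^{1+\lambda}1_{t\le\tau_H}$. The third term is $o(H)$. Choose $\vartheta<\nu$ with $\vartheta\rho>\lambda$. By \eqref{eddy}, $\bP(\tau_H\le T)\le N(h^\vartheta H^\lambda)^pM_0\to0$.

\textbf{Case 4.} \emph{If $\zeta>0$ and $\lad\le\lambda<\lre$, the equation is explosive.}

Let $\chi$ be a cutoff that equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2^{\rho/\alpha}$. Start from $\psi_H=H\chi(H^{\rho/\alpha}x/R)$ and rescale with $h=H^{-\rho}$. By \eqref{scale}, the reaction is unchanged, while the flux and the noise have coefficients $O(H^{-c})$.

Let $\bar u$ solve $\partial_t\bar u=\zeta\bar u^{1+\rho}$ with $\bar u(0)=\chi(\cdot/R)$, up to the time $t_1$ at which its maximum is $3$. Then $|\cL\bar u|\le NR^{-\alpha}$. Fix a large $R$ and apply \eqref{stab} with $G=\zeta u^{1+\rho}$. With probability at least $1-NH^{-c}$, the rescaled solution exceeds $2$ on $\{|x|\le R\}$ at time $t_1$. In the original variables, $u(t_1H^{-\rho})\ge\psi_{2H}$.

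Iterate this step, using comparison. The solution from $\psi_H$ explodes before time $NH^{-\rho}$ with probability at least $1-NH^{-c}$. Lemma \ref{reach} applies.

\medskip
In the remaining cases $\lambda>\lambda_0$, so \eqref{fast} holds. Let $M^*=\sup_{t<T\wedge\tau_\infty}M_t$. Lemma \ref{local}-$(iii)$, optional stopping and Theorem \ref{key}-$(ii)$ with $q=\rho$ give
\begin{equation}\label{weak}
\bP(M^*>K)\le N/K,\qquad K>0.
\end{equation}
It follows that $\cN$ is a.s.\ bounded on $[0,T\wedge\tau_\infty)$. Hence $\langle\cN\rangle_{T\wedge\tau_\infty}<\infty$ a.s.

\textbf{Case 5.} \emph{If $\lambda_0<\lambda\le\lambda_*$, there is no explosion.}

Now that the mass is bounded, we can argue as in \cite{Mu91,Sa23}. Fix $K>M_0$ and let
$$
\theta=T\wedge\tau_\infty\wedge\inf\{t:M_t+\langle\cN\rangle_t\ge K\}.
$$
Choose $h=N_KH^{-\alpha/d}$ so that $K\|p_s\|_\infty\le H/2$ for $s\ge h/2$. Put $t_j=jh/2$. Let $v_j$ be the stochastic convolution of $u^{1+\lambda}1_{t\le\theta\wedge\tau_H}$, started at $t_j$.

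Suppose that $\tau_H\le\theta$. Write the mild form from a time $t_j$ with $\tau_H-t_j\in[h/2,h]$, or from $t_0=0$ if $\tau_H<h/2$. For large $H$ the initial term is at most $H/2$. Since $\kappa\le\alpha/d$, \eqref{fast} shows that the drift terms are at most $N(hH^{1+\rho}+h^{1-1/\alpha}H^{1+\mu})=o(H)$. Hence $|v_j|$ reaches $H/4$ on $[t_j,t_j+h]$. Summing the second bound in \eqref{conv} over $j$, we obtain
$$
\bP(\tau_H\le\theta)\le N_KH^{(\lambda-\lambda_*)(p-2)}\,
\bE\int_0^{\theta\wedge\tau_H}\Big(\frac{\|u(t)\|_\infty}H\Big)^{(1+\lambda)(p-2)}\mathrm d\langle\cN\rangle_t .
$$
Since $\langle\cN\rangle_\theta\le K$, the right side tends to $0$ by dominated convergence. Letting $K\to\infty$ gives $\bP(\tau_\infty\le T)=0$.

\textbf{Case 6.} \emph{If $\lambda>\lambda_0\vee\lambda_*$, the equation is explosive.}

Take $T=1$ and $q=2\lambda+\beta/d$. The condition $\lambda>\lambda_*$ is equivalent to $q<\kappa$. By the Hardy--Littlewood--Sobolev inequality (an identity for white noise) and H\"older's inequality,
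$$
\|u^{1+\lambda}\|_\fH^2\le N\|u^{1+\lambda}\|_{2d/(2d-\beta)}^2\le NM_t^{1-\beta/d}\int u^{1+q}\dd x .
$$
By \eqref{weak}, $\bE(M^*)^{1-\beta/d}<\infty$. The Cauchy--Schwarz inequality and Theorem \ref{key}-$(ii)$ now give $\bE\langle\cN\rangle_{1\wedge\tau_\infty}^{1/2}<\infty$. By the Burkholder--Davis--Gundy inequality, $\bE M^*<\infty$.

Suppose first that $|\zeta|+b\le\delta\le1$ and $u_0=Ak$. Fix $r$ with $\ee^{-r}\|k\|_\infty\le\|k\|_2^2/4$. Take $\Theta$ from Lemma \ref{avg} with $H=h=1$, and put $Z_t=(u(t),k)$. Fix $A$ so large that $\Theta(Z_0)\ge Z_0/2$, where $Z_0=A\|k\|_2^2$. By Lemma \ref{avg} and \eqref{Theta}, the drift of $\ee^{-rt}\Theta(Z_t)$ is at least $-N\delta\int(u^{1+\rho}+u^{1+\mu})\dd x$. Stopping at $1\wedge\tau_n$ and using Theorem \ref{key}-$(ii)$, we get
$$
\frac{Z_0}2\le\|k\|_\infty\Big(\ee^{-r}\bE M_{1\wedge\tau_n}+\bE[M^*;\tau_n\le1]\Big)+N\delta .
$$
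Also $\bE M_{1\wedge\tau_n}\le A+N\delta$, and $N$ does not depend on $\delta$ or $n$. Letting $n\to\infty$, we find that $\bE[M^*;\tau_\infty\le1]>0$ for small $\delta$.

For general $\zeta$ and $b$, rescale with $h=H^{-\kappa}$. By \eqref{scale} and \eqref{fast}, the noise is unchanged and the other two coefficients tend to $0$ as $H\to\infty$. So, for large $H$, the solution from $HAk(H^{\kappa/\alpha}x)$ explodes by time $H^{-\kappa}$ with positive probability. Lemma \ref{reach} completes this case.
\end{proof}

\subsection{Height is controlled by mass: Proof of Theorem \ref{key}-(i)}\label{secadv}
We begin with a deterministic lemma. The perturbations $e$ and $f$ in it need only be bounded and measurable.

\begin{lem}\label{oleinik}
Let $b,\mu>0$ and $\gamma=2+\mu$. There is $c_0>0$ with the following property. Let $S\ge2$ and $0<\delta\log S\le c_0$. Let $w\in C([0,S];C_0)$ be a mild solution of
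$$
\partial_tw=\cL w-\partial_1\big(b|w|^{1+\mu}+e\big)+f,\qquad |w|\le2,\quad |e|\le\delta^\gamma,\quad |f|\le\delta/S .
$$
If $\max w(S)\ge7/8$, then
$$
\sup_{t\le S}\int\big(w(t)-\tfrac14\big)_+\dd x\ge c_0S^{1+(d-1)/\alpha}.
$$
\end{lem}

\begin{proof}
\textbf{Step 1.} A one-sided estimate.

Put $a=1/(1+\mu)$, so that $a\gamma=1+a$. For $t,r>0$ let
$$
\Psi(t,x,r)=\int_0^r\big(w(t,x+se_1)-w(t,x-se_1)\big)\dd s,\qquad
\omega(t,r)=Ar\Big(\delta+\frac{\delta t}S+\Big(\frac rt\Big)^a\Big).
$$
We claim that $\Psi\le\omega$ for a suitable $A=A(b,\mu)\ge2$.

Mollify the equation in $(t,x)$. This shortens the time interval by $o(1)$. By uniform continuity of $w$, it also changes the flux by $o(1)$. So we may assume that $w$ is smooth and $|e|\le2\delta^\gamma$.

Suppose that the claim fails. Since $\Psi\le4r$, the inequality $\Psi>\omega$ forces $r\le Nt$. Moreover $\Psi\to0$ as $|x|\to\infty$, uniformly for bounded $r$. Hence $\Psi-\omega$ attains a positive maximum at a point with $t,r>0$. At that point write $w_\pm=w(t,x\pm re_1)$ and $w_0=w(t,x)$. Differentiating in $x_1$ and in $r$ gives
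$$
w_++w_-=2w_0,\qquad w_+-w_-=\partial_r\omega\ge A\big(\delta+(r/t)^a\big).
$$
We also have $\cL_x\Psi\le0$ and $\partial_t\Psi\ge\partial_t\omega$ there. On $[-2,2]$, the second derivative of $|z|^{1+\mu}$ is at least $c|z|^\mu$. Therefore
$$
|w_+|^{1+\mu}+|w_-|^{1+\mu}-2|w_0|^{1+\mu}\ge c(w_+-w_-)^\gamma .
$$
Integrating the equation over the two segments in the definition of $\Psi$, we obtain
$$
\frac{Ar\delta}S-Aa\Big(\frac rt\Big)^{1+a}=\partial_t\omega\le\partial_t\Psi
\le-cA^\gamma\Big(\delta^\gamma+\Big(\frac rt\Big)^{1+a}\Big)+8\delta^\gamma+\frac{2r\delta}S .
$$
This is impossible if $cA^\gamma>8+A$, and the claim follows.

\textbf{Step 2.} From a point to a long segment.

Let $w(S,x_0)\ge7/8$. For $s\le1$, \eqref{kernel} gives
$$
\|w(S)-P_sw(S-s)\|_\infty\le Ns^{1-1/\alpha},\qquad |\nabla P_sw(S-s)|\le Ns^{-1/\alpha}.
$$
So there is a constant $r_0>0$ such that $w(S)\ge3/4$ within distance $r_0$ of $x_0$.

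Let $r_j=2^jr_0$, and let $m_j$ be the mean of $w(S)$ over the segment $\{x_0-se_1:0\le s\le r_j\}$. Step 1 at the point $x_0-r_je_1$ gives
$$
m_{j+1}\ge m_j-\frac{\omega(S,r_j)}{2r_j}\ge m_j-A\delta-A\Big(\frac{r_j}S\Big)^a .
$$
As long as $r_j\le c_1S$, we thus have $m_j\ge\frac34-N\delta\log S-Nc_1^a$. This is at least $1/2$ if $c_1$ and $c_0$ are small. Hence there is a segment $I$ parallel to $e_1$, of length $R\in[c_1S/2,c_1S]$, with $\int_Iw(S)\ge R/2$. (If $c_1S<r_0$, this is immediate.)

\textbf{Step 3.} From the segment to the mass.

The integral of $p_s$ over any line parallel to $e_1$ is at most $Ns^{-(d-1)/\alpha}$. Integrate the mild form on $[S-s,S]$ over $I$. The flux contributes only through the endpoints of $I$, so
$$
\frac R2\le\frac R4+Ns^{-(d-1)/\alpha}\int\big(w(S-s)-\tfrac14\big)_+\dd x+Ns+\delta R .
$$
Take $s=R/(8N)$. We may assume that $\delta\le1/16$, and the conclusion follows.
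\end{proof}

\begin{proof}[Proof of Theorem \ref{key}-$(i)$]
Put $h=H^{-\alpha\mu/(\alpha-1)}$, so that $h^{-1+1/\alpha}=H^\mu$. Let
$$
\mathrm dv=(\cL-H^\mu|\partial_1|)v\dd t+g\dd W,\qquad v(0)=0,\qquad g=u^{1+\lambda}1_{t\le\theta\wedge\tau_H}.
$$
By \eqref{slow}, there is an admissible $\vartheta$ in Lemma \ref{convlem}-$(ii)$ with $h^\vartheta=H^{-\lambda-2c}$ for some $c>0$. Also $\|g(t)\|_p^p\le H^{(1+\lambda)p+\mu}$. For large $p$ and $H$, \eqref{eddy} and Chebyshev's inequality show that
\begin{equation}\label{good}
|v|+|\sH v|\le H^{1-c}\quad\text{on }[0,T]\times\bR^d
\end{equation}
with probability at least $1-H^{-1}$.

Assume that \eqref{good} holds and $H^{-2\ep}\le\tau_H\le\theta$. Rescale $u$ and $v$ as in \eqref{scale}, keeping the same letters. Up to the rescaled hitting time, $w=u-v$ solves the equation of Lemma \ref{oleinik} with
$$
e=b(u^{1+\mu}-|w|^{1+\mu})-\sH v,\qquad |e|\le NH^{-c},\qquad |f|\le H^\ep h .
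$$
Consider the interval of length $S=H^{-2\ep}/h$ that ends at the hitting time. Here $S$ is a positive power of $H$, and $|f|\le H^{-\ep}/S$. For large $H$, Lemma \ref{oleinik} therefore applies with $\delta=H^{-c'}$ and a small $c'>0$. Since $(w-\frac14)_+\le u$, returning to the original variables gives
$$
\sup_{t\le\tau_H}M_t\ge c_0Hh^{d/\alpha}S^{1+(d-1)/\alpha}\ge c_0H^{1+\mu-2d\ep}.
$$
For large $H$ this contradicts the assumed bound on $M$. The first assertion follows.

If $\|u_0\|_{C^2}\le H^{1/2}$, put $u=u_0$ and $v=0$ at negative times. After rescaling, the equation for $w$ holds there with $e=-bw^{1+\mu}=O(H^{-1/2})$ and $f=-\cL w=O(hH^{-1/2})$. The same argument then works without the restriction $\tau_H\ge H^{-2\ep}$.
\end{proof}

\subsection{Space-time integrability: Proof of Theorem \ref{key}-(ii)}\label{secocc}

\begin{proof}[Proof of Theorem \ref{key}-$(ii)$]
By \eqref{fast}, we may fix $q$ with $\rho\vee\mu<q<\kappa$. Let $\theta\le\tau_n$ be a bounded stopping time. Write $\iint$ for $\int_0^\theta\int\dd x\dd t$, and set
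$$
I_s=\bE\iint u^{1+s},\qquad A(H)=\bE\iint(u-H)_+ .
$$
These quantities are finite by Lemma \ref{local}. We will prove that
\begin{equation}\label{goal}
I_q\le N(M_0+I_0),
\end{equation}
with $N$ independent of $\theta$ and $n$.

The parameters $L\ge4$, $\ep\in(0,1)$ and $H_0\ge1\vee\|u_0\|_\infty$ will be chosen in this order. For $H\ge H_0$ put
$$
h=\ep H^{-\kappa},\qquad \ell=h^{1/\alpha},\qquad Z=k_\ell*u .
$$

\textbf{Step 1.} Local averages are rarely high.

Since $H^\lambda h^\nu=\ep^\nu$, Lemma \ref{avg} with $r=1$ gives a function $\Theta$ that does not depend on $H$. Take expectations in It\^o's formula and integrate in $x$. As $\int H\Theta(Z/H)\dd x\le M_t$, we obtain
$$
\frac{\Theta'(2)}h\,\bE\iint(Z-2H)_+\le\bE M_\theta+\zeta_-I_\rho+b\,\bE\iint1_{Z>H}\,|\partial_1k_\ell|*u^{1+\mu}.
$$
The first two terms on the right add up to $M_0+\zeta_+I_\rho$. For the last term, use
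$$
u^{1+\mu}\le H^{1+\mu}+u^{1+\mu}1_{u>H},\qquad |\{Z>H\}|\le\frac2H\int(u-H/2)_+\dd x .
$$
This yields
\begin{equation}\label{step1}
\bE\iint(Z-2H)_+\le N_\ep H^{-\kappa}(M_0+I_\rho)+N_\ep H^{-\kappa(1-1/\alpha)}\,\bE\iint u^{1+\mu}1_{u>H/2}.
\end{equation}

\textbf{Step 2.} From local averages to $u$.

Let $F,B,\sigma$ be the three coefficients of \eqref{eq}. For each $\varphi$ among them put
$$
\varphi^\flat=\varphi(u\wedge2LH)1_{s\le\theta},\qquad \varphi^\sharp=\varphi(u)1_{s\le\theta}-\varphi^\flat .
$$
Fix $t>0$, let $t_0=(t-h)_+$, and work on the event $\{t_0<\theta\}$. On $[t_0,t]$ define three fields:
\begin{itemize}
\item $v$ is the stochastic convolution of $\sigma^\flat$, started at $t_0$;
\item $D$ is the deterministic convolution of $F^\flat-\partial_1B^\flat$, started at $t_0$;
\item $y$ is the mild solution of
$$
\mathrm dy=(\cL y+F^\sharp-\partial_1B^\sharp)\dd s+\sigma^\sharp\dd W,\qquad y(t_0)=(u(t_0)-LH)_+ .
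$$
\end{itemize}
For $t_0\le s\le t\wedge\theta$ we have
\begin{equation}\label{dec}
u(s)=P_{s-t_0}(u(t_0)\wedge LH)+D+v+y .
\end{equation}
By \eqref{kernel} and \eqref{fast}, $|D|\le H$ once $H_0$ is large.

Let $Q$ run over a grid of cubes of side $\ell$, with centers $x_Q$. Put
$$
c_Q=\sup_{[t_0,t]\times Q}(|v|-H)_+,\qquad R(s,x)=N\ell^d\sum_Qc_Q\,p_{s-t_0+h}(x-x_Q).
$$
The sum has finitely many nonzero terms. We have $\partial_sR=\cL R$, and $R\ge(|v|-H)_+$ for a suitable $N$. By \eqref{conv},
\begin{equation}\label{R}
\bE\int R(t)\dd x\le NH^{1-p}h^{\nu p-1}\,\bE\int_{t_0}^t\|\sigma^\flat\|_p^p\dd s .
\end{equation}

We claim that $y+R\ge0$ on $[t_0,t]\times\bR^d$. The argument is pathwise, so it does not matter that $R$ is not adapted. By \eqref{dec}, $u\le(L+2)H+y+R$ for $s\le t\wedge\theta$. Hence all the $\sharp$-terms vanish on the open set $O=\{y+R<0\}$. By the local property of stochastic integrals, $y+R$ a.s.\ solves $\partial_sz=\cL z$ on $O$ in the sense of distributions. It is also continuous, vanishes at infinity, and is nonnegative at $t_0$.

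Suppose that $O$ is nonempty. Mollify $y+R$ slightly in $x$ and add $\eta(s-t_0)$ with a small $\eta>0$. The resulting function $z$ has a negative minimum at a time $s>t_0$. Near that point, $\partial_sz=\cL z+\eta$ holds classically. But $\partial_sz\le0\le\cL z$ at the minimum. This contradiction proves the claim.

By \eqref{k}, $P_hu\le N_1P_hZ$. If $t<h$, we use instead that $u_0\le H$. Thus, on $\{t\le\theta\}$ and with $N_2=2N_1+2$, \eqref{dec} gives
\begin{equation}\label{point}
(u(t)-N_2H)_+\le N_1P_h(Z(t_0)-2H)_++(y+R)(t).
\end{equation}
By the claim, the right side is nonnegative on the whole event $\{t_0<\theta\}$. We may therefore take its expectation over that event, on which the stochastic integral in $y$ has mean zero. Test the mild form of $y$ with cutoffs that increase to $1$ and whose gradients tend uniformly to $0$. We find
$$
\bE\,1_{t_0<\theta}\int y(t)\dd x=\bE\,1_{t_0<\theta}\int(u(t_0)-LH)_+\dd x+\bE\int_{t_0}^t\int F^\sharp\dd x\dd s .
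$$
Now integrate \eqref{point} over $x$ and $t$, and use \eqref{R}. With $P=(1+\lambda)p$, the result is
\begin{equation}\label{step2}
\begin{aligned}
A(N_2H)\le{}&N_1\bE\iint(Z-2H)_++A(LH)+h\zeta_+I_\rho\\
&+N\ep^{\nu p}H^{1-P}\,\bE\iint(u\wedge2LH)^P .
\end{aligned}
\end{equation}

\textbf{Step 3.} Conclusion.

Fix $p$ so large that $P>1+q$. Insert \eqref{step1} into \eqref{step2}, multiply by $H^{q-1}$, and integrate over $H\ge H_0$. We use the identities
\begin{gather*}
\int_0^\infty H^{q-1}(u-H)_+\dd H=\frac{u^{1+q}}{q(q+1)},\qquad
\int_0^{2u}H^{q-1-\mu}u^{1+\mu}\dd H=Nu^{1+q},\\
\int_0^\infty H^{q-P}(u\wedge2LH)^P\dd H=N_Lu^{1+q}.
\end{gather*}
Since $I_\rho\le I_0+I_q$, we arrive at
$$
N_2^{-q}I_q\le\Big(L^{-q}+N_L\ep^{\nu p}+N_\ep H_0^{q-\kappa}+N_\ep H_0^{\mu-\kappa(1-1/\alpha)}\Big)I_q+N_{\ep,H_0}(M_0+I_0).
$$
Both powers of $H_0$ are negative. Choose $L$ large, then $\ep$ small, and then $H_0$ large, so that the bracket is at most $N_2^{-q}/2$. This proves \eqref{goal}.

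Take $\theta=t\wedge\tau_n$. Lemma \ref{local}-$(iii)$ and \eqref{goal} give
$$
\bE M_{t\wedge\tau_n}\le M_0+\zeta_+(I_0+I_q)\le NM_0+N\int_0^t\bE M_{s\wedge\tau_n}\dd s .
$$
By Gr\"onwall's lemma, $I_0$ and $I_q$ are bounded uniformly in $n$ for $t=T$. Let $n\to\infty$. Smaller exponents $s$ are covered by $I_s\le I_0+I_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circle}]
Case 5 uses only Lemmas \ref{convlem}-$(i)$, \ref{local} and \ref{avg} and the proof just given, always with $h\le1$. On the circle, replace $p_t$ by its periodization. Replace the cubes by a partition into intervals of length between $h^{1/\alpha}$ and $2h^{1/\alpha}$. The estimates \eqref{kernel} remain valid as upper bounds for bounded $t$. The pointwise inequalities \eqref{k} and $r^{1/\alpha}p_r\le h^{1/\alpha}p_h$ for $r\le h$ are preserved by periodization. The same proofs therefore apply.
\end{proof}

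\end{document}
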